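\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Id}{Id}

\title{Polyhedral K\"ahler cones from unitary connections\\ with arbitrary weights}
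\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat torsion free unitary connection on $\C^n$ with constant residues along a linear arrangement defines a flat K\"ahler metric on the complement. De Borbon and Panov proved that the completion is $\C^n$ with a polyhedral cone metric if the weights at all irreducible intersections are non-integer and less than $1$. We show that this conclusion holds if and only if the weights at the hyperplanes are less than $1$. For arbitrary weights, we prove that the completion is a polyhedral cone if and only if no angle vanishes and the negative angles satisfy a rationality condition. We also give a criterion for flat metrics with positive cone angles along any hypersurface of a complex manifold.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article is about the metric completions of flat K\"ahler manifolds whose Levi-Civita connection has logarithmic poles. The question is when such a completion is polyhedral, that is, glued from Euclidean simplices.

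Couwenberg, Heckman and Looijenga \cite{CHL} studied Dunkl connections on arrangement complements, and identified the completions of the associated metrics with orbifolds under their Schwarz conditions. Shen \cite{Shen} obtained cone manifolds without those conditions. Polyhedral K\"ahler metrics were introduced by Panov \cite{Pan}. De Borbon and Panov \cite{dBP21} constructed them on $\C^n$ from unitary connections that need not be Dunkl, assuming a non-integer and a positivity condition at every irreducible intersection. In \cite[Section 2.4]{dBP25} they extended the construction to adapted connections on complex manifolds, for klt pairs with arrangement-like divisor and cone angles in $(0,2\pi)$.

We remove both numerical hypotheses of \cite[Theorem 1.1]{dBP21}, and determine for all values of the weights whether the completion is a polyhedral cone.

\subsection{Positive angles}

Let $\mH$ be a finite non-empty set of linear hyperplanes $H=\{h=0\}$ in $V=\C^n$, with complement $V^\circ$. A \emph{standard connection} on $TV$ has the form
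\begin{equation}\label{eq:std}
\nabla=d-\sum_{H\in\mH}A_H\frac{dh}{h}
\end{equation}
with constant matrices $A_H$. We assume $A_H\neq0$, since the other hyperplanes can be discarded. Write $\mG$ for the set of irreducible intersections other than $V$ (see Section \ref{sec:arr}). The \emph{weight} and the \emph{angle} at $L\in\mG$ are
\[
a_L=\frac{1}{\codim L}\sum_{H\supset L}\tr A_H,\qquad \alpha_L=1-a_L .
\]
They are real when the holonomy is unitary.

\begin{theorem}[Metric completion]\label{thm:pos}
Let $\nabla$ be a flat torsion free standard connection which preserves a K\"ahler metric $g$ on $V^\circ$. The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha_H>0$ for every $H\in\mH$;
\item[(ii)] $\alpha_L>0$ for every $L\in\mG$;
\item[(iii)] the completion of $(V^\circ,g)$ is $\C^n$ endowed with a polyhedral cone metric.
\end{itemize}
\end{theorem}

As in \cite{dBP21}, item (iii) includes the statement that the Riemannian distance extends to a complete metric on $\C^n$ inducing the usual topology. The theorem of de Borbon and Panov is (ii) $\Rightarrow$ (iii) under the extra hypothesis that no $a_L$ is an integer.

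\subsection{Angles of arbitrary sign}

If some angle is negative, the completion loses points of $\C^n$ and acquires new ones. It can still be polyhedral, as the metric $|z|^{\alpha-1}|dz|$ with $\alpha<0$ shows. In higher dimensions the answer is arithmetic.

\begin{theorem}[Polyhedral cones]\label{thm:all}
Let $\nabla$ be a flat torsion free standard connection which preserves a K\"ahler metric $g$ on $V^\circ$. The completion of $(V^\circ,g)$ is a polyhedral cone if and only if the following hold:
\begin{itemize}
\item \emph{(non-vanishing)} $\alpha_L\neq0$ for every $L\in\mG$;
\item \emph{(rationality)} if $K\subset L$ belong to $\mG$ and $\alpha_L<0$, then $\alpha_K/\alpha_L\in\Q$.
\end{itemize}
If the first condition fails, the completion is not a metric cone. If only the second fails, it is a metric cone but not a polyhedral space.
\end{theorem}

\begin{example}
Take the Lauricella connection on $\C^2$ with parameters $(4/5,4/5,-c)$, where $0<c<3/5$. It is unitary by the signature formula in \cite[Section 9.4]{dBP21}. Its angles are $-3/5$, $c+1/5$, $c+1/5$ at the three lines and $c-3/5$ at the origin. The completion is polyhedral exactly when $c$ is rational.
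\end{example}

A rationality hypothesis plays a similar role in Ghazouani and Pirio's work on completions of moduli spaces of flat tori \cite{GP}. When an angle vanishes, we do not decide whether the completion is a polyhedral space that is not a cone.

\subsection{Polyhedral metrics on complex manifolds}

Let $D$ be a hypersurface in a connected complex manifold $X$, and let $g$ be a flat K\"ahler metric on $X^\circ=X\setminus D$. We say that $g$ has \emph{positive angles} if, near each smooth point of $D$, its Levi-Civita connection has the form $d-A(z)\,dz_1/z_1+(\mathrm{hol.})$, with $A$ holomorphic and $\tr A<1$ on $D=\{z_1=0\}$. The K\"ahler form then extends by zero to a closed positive current $\omega$ (Lemma \ref{lem:mass}).

We say that $g$ is \emph{conic on $X$} if the inclusion of $X^\circ$ in its completion extends to an open embedding of $X$, and every point of $X$ has a neighbourhood isometric to a ball around the vertex of a metric cone, with that point as vertex. For compact $X$ this means that the completion is $X$ with a polyhedral metric, by Theorem \ref{thm:LP}.

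\begin{theorem}\label{thm:mfd}
Suppose that $g$ has positive angles.
\begin{itemize}
\item[(1)] The metric $g$ is conic on $X$ if and only if the local potentials of $\omega$ are locally bounded and are not harmonic along any non-constant holomorphic disc.
\item[(2)] This is always the case if $D$ is arrangement-like and the residues are holomorphic, that is, if near each point there are coordinates in which $D$ is a linear arrangement and the connection is as in Setting \ref{set}.
\end{itemize}
\end{theorem}

Item (2) removes the klt hypothesis and the upper bound $2\pi$ from the result of \cite{dBP25}. It does not hold for arbitrary $D$, even for klt pairs.

\begin{example}
Let $X$ be a small resolution of $\{x_1^2+\dots+x_4^2=0\}\subset\C^4$, and pull back the Euclidean metric by $(x_1^2,\dots,x_4^2)$. The result is flat, with cone angle $4\pi$ along the four divisors $\{x_i=0\}$. Its potential $\sum|x_i|^4$ vanishes on the exceptional curve, so it is not conic on $X$.
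\end{example}

\subsection{Outline of the article}

\textbf{Section \ref{sec:arr}} recalls the wonderful model $Y$ of an arrangement.

\textbf{Section \ref{sec:aff}} gives a normal form for the developing map at the boundary of $Y$. Working with logarithmic $1$-forms on $Y$, and the shape of the normal form, come from the treatment of Dunkl connections in \cite{CHL}; see also \cite{Shen}, and \cite{dB26} for a smooth divisor of non-integer weight. Here unitarity replaces non-resonance, through the averaging argument of Appendix \ref{app}.

\textbf{Section \ref{sec:pos}} proves Theorems \ref{thm:mfd} and \ref{thm:pos}. As in \cite{dBP21}, we construct local dilation fields and apply the theorem of Lebedeva and Petrunin. Positivity in higher codimension follows from an extension theorem for currents.

\textbf{Section \ref{sec:all}} proves Theorem \ref{thm:all}. Each point of the completion other than the vertex is the collapse of a compact rational submanifold $Q\subset Y$. The rationality condition makes certain local monomials single-valued, and the simple connectivity of $Q$ allows us to glue them into a dilation field.

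\section{Hyperplane arrangements}\label{sec:arr}

For an intersection $L$ of members of $\mH$, let $\mH_L$ be the set of members containing $L$, and let $L^\circ$ be the complement in $L$ of the other members. We call $L$ \emph{irreducible} if $\mH_L$ is not a product of two non-empty arrangements. In general $\mH_L$ is a product of irreducible factors $\mH_{L_i}$, and the $L_i$ are the \emph{components} of $L$. The arrangement is \emph{essential} if its members meet only at $0$. If $L$ is irreducible, an endomorphism of $V$ preserving every member of $\mH_L$ acts on $V/L$ as a scalar \cite[Section 2.2]{dBP21}. We write $\omega_H=dh/h$.

The \emph{wonderful model} $Y$ is the closure of $V^\circ$ in $V\times\prod_{L\in\mG}\PP(V/L)$. Denote the projections by $\pi$ and $p_L$. We use the following facts from De Concini and Procesi \cite[Sections 1, 3 and 4]{DCP}.

\begin{itemize}
\item[(W1)] $Y$ is smooth, and $E=Y\setminus V^\circ$ is a simple normal crossing divisor with components $D_L$, $L\in\mG$. Near a generic point of $D_L$, the map $\pi$ is the blow-up of $L$.

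\item[(W2)] Let $q\in Y$ with $\pi(q)\in I^\circ$, and put $\mN=\mN(q)=\{L:q\in D_L\}$. No hyperplane of $\mH$ contains two incomparable members of $\mN$, so $\mN$ is a forest under inclusion. Its minimal members, the \emph{roots}, are the components of $I$. Any other member $L$ is a \emph{child} of the largest member $L^-\subsetneq L$. The children of $L$ are the components of the smallest intersection $L^+$ containing the line $p_L(q)$. Every chain in $\mG$ is of the form $\mN(q)$.

\item[(W3)] For $L\in\mN$ choose equations $h_{L,0},\dots,h_{L,m_L}$ of members of $\mH_L$ which restrict to a basis of $(L^+/L)^*$. Choose linear functions $\ell_1,\dots,\ell_d$ which restrict to a basis of $I^*$. Together these form a basis of $V^*$. The functions
\[
\tau_L=h_{L,0}/h_{L^-,0},\qquad \sigma_{L,j}=h_{L,j}/h_{L,0},\qquad \ell_i
\]
are coordinates near $q$, where $\tau_L=h_{L,0}$ for a root. Moreover $D_L=\{\tau_L=0\}$ and $\sigma_{L,j}(q)\ne0$.

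\item[(W4)] The maps $\pi$ and $p_L$, $L\in\mN$, identify $\{q':\mN(q')=\mN\}$ with $I^\circ\times\prod_{L\in\mN}\PP(L^+/L)^\circ$, a product of arrangement complements.

\item[(W5)] If $\mH$ is essential and irreducible, then $P=D_0$ is projective and $Y$ is a line bundle $\varpi:Y\to P$, on whose fibres the scalars act.
\end{itemize}

We write $\mE=\Omega^1_Y(\log E)$ and call sections of its dual \emph{logarithmic vector fields}. By (W3), the forms $dh_{L,j}/h_{L,j}$ and $d\ell_i$ are a frame of $\mE$ near $q$. For $K\in\mN$, let $\mT_K\subset\mE|_{D_K}$ be spanned by the $d\ell_i$ and by those $dh_{L,j}/h_{L,j}$ for which $h_{L,j}$ does not vanish on $K$. At generic points of $D_K$ this is the pull-back of $T^*K$. Its sections have no residue along $D_K$.

\section{Affine structures on the wonderful model}\label{sec:aff}

\begin{setting}\label{set}
On a neighbourhood of $0\in V$ we are given a connection $\nabla=d-\Omega$ with
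\[
\Omega=\sum_{H\in\mH}A_H(z)\,\omega_H+(\mathrm{hol.}),
\]
where the matrices $A_H(z)$ are holomorphic. It is flat, torsion free and preserves a K\"ahler metric $g$. We discard any $H$ on which $A_H$ vanishes identically: $\nabla$ and $g$ extend across it, and the completion is unchanged. The trace of $A_H$ is constant on $H$, and we define $a_L$ and $\alpha_L$ as before.
\end{setting}

\emph{Flat coordinates} are multivalued holomorphic functions whose differentials form a parallel coframe. In flat coordinates $g$ has constant coefficients.

\subsection{Residues}

Since $\nabla$ is torsion free, $\Omega(v)w=\Omega(w)v$, and $A_H(x)$ kills $H$ for $x\in H$. By flatness the residue is parallel along $H$, and hence so is its kernel $TH$ \cite[Lemma A.10]{dBP21}. Thus $\nabla_vw$ is tangent to $H$ whenever $v$ and $w$ are.

\begin{lemma}\label{lem:scalar}
Let $K\in\mG$ and $x\in K^\circ$. If $v$ is a holomorphic vector field near $x$ tangent to all members of $\mH_K$, then $\Omega(v)$ is holomorphic, and $\Omega(v)(x)$ preserves $K$ and acts on $V/K$ as a scalar. The matrix $A_K=\sum_{H\supset K}A_H(x)$ kills $K$ and acts on $V/K$ as $a_K$.
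\end{lemma}

\begin{proof}
Each $\omega_H(v)$ is holomorphic. Let $H\supset K$ and let $w\in H$ be constant. Then $\nabla_vw=-\Omega(v)w$ is tangent to $H$ at generic points of $H$, hence at $x$. So $\Omega(v)(x)$ preserves every member of $\mH_K$, which gives the first claim. If $K=\{z'=0\}$ in linear coordinates $(z',z'')$ and $\nu=\sum z'_j\p/\p z'_j$, then $\Omega(\nu)(x)=A_K$. The scalar is found by taking traces.
\end{proof}

\begin{lemma}\label{lem:res}
The connection induced by $\nabla$ on $\mE$ is logarithmic. Its residue $R_K$ along $D_K$ kills the forms $d\ell_i$ and the forms $\omega_H$ with $H\not\supset K$. For $H\supset K$,
\begin{equation}\label{eq:res}
R_K\,\omega_H=-\alpha_K\,\omega_H+\beta_K ,
\end{equation}
where $\beta_K$ is a section of $\mT_K$ independent of $H$.
\end{lemma}

\begin{proof}
By Hartogs' theorem and continuity we may work at a generic point of $D_K$, lying over $x\in K^\circ$. With the notation of the previous proof, let $t=z'_1$ be an equation of $D_K$. The fields $t\,\p/\p z'_j$ and $\p/\p z''_i$ generate the logarithmic vector fields. These are therefore the sections of $\pi^*TV$ whose values along $D_K$ lie in $K$.

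For a logarithmic field $v$, the matrix $\Omega(v)$ is holomorphic on $Y$. On $D_K$ it is a combination of the $A_H(x)$ with $H\supset K$ and of the $\Omega(u)(x)$ with $u\in K$ constant. All of these preserve $K$. Hence $\nabla_v$ preserves the logarithmic fields, and dually it preserves $\mE$.

The residue is $\theta\mapsto(\nabla_\nu\theta)|_{D_K}$. For a linear function $\ell$ we have $(\nabla_\nu d\ell)(w)=\ell(\Omega(\nu)w)$. If $w$ is logarithmic this vanishes on $D_K$, because $A_K$ kills $K$. So $R_K$ kills every $1$-form that is holomorphic near $x$. For $H\supset K$,
\[
(\nabla_\nu\omega_H)(w)=-\omega_H(w)+h(\Omega(\nu)w)/h .
\]
If $w=t\,\p/\p z_j'$, the last term restricts on $D_K$ to $a_K\omega_H(w)$. If $w=\p/\p z''_i$, it equals $h(\Omega(w)\nu)/h$, and it restricts to the scalar by which $\Omega(w)(x)$ acts on $V/K$. These scalars define $\beta_K$.
\end{proof}

Thus the eigenvalues of $R_K$ lie in $\{0,-\alpha_K\}$, the value $-\alpha_K$ occurs, and $\ker R_K=\mT_K$ if $\alpha_K\neq0$. By Lemma \ref{lem:gauge}, near any $q\in Y$ there is a frame $\eta_1,\dots,\eta_n$ of $\mE$ and there are real exponents $\lambda_j\in\R^{\mN}$ such that
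\begin{equation}\label{eq:frame}
\theta_j=\tau^{\lambda_j}\eta_j\ \text{ is parallel},\qquad R_K\eta_j=-\lambda_{j,K}\,\eta_j,\qquad\lambda_{j,K}\in\{0,\alpha_K\}.
\end{equation}
In particular the angles are real. The forms $\theta_j$ are closed, as $\nabla$ is torsion free.

\subsection{Euler vector fields}

\begin{lemma}\label{lem:euler}
Suppose that $\nabla$ is standard. Let $T_1,\dots,T_k$ be the components of $T=\bigcap_{H\in\mH}H$.
\begin{itemize}
\item[(1)] If all $\alpha_{T_i}\neq0$, then $e(z)=z+\sum_i\alpha_{T_i}^{-1}A_{T_i}z$ is a complete, nowhere zero vector field on $V^\circ$ with $\nabla e=\Id$. Its eigenvalues belong to $\{1,\alpha_{T_1}^{-1},\dots,\alpha_{T_k}^{-1}\}$.
\item[(2)] If some $\alpha_{T_i}=0$, then $V^\circ$ contains a closed geodesic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H\supset T_i$ and $H'\supset T_j$ with $i\neq j$. No third hyperplane contains $H\cap H'$, so flatness gives $[A_H,A_{H'}]=0$. Hence $A_{H'}$ preserves $\ker A_H=H$. As $H+H'=V$,
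\begin{equation}\label{eq:cross}
A_{H'}V\subset H .
\end{equation}
With Lemma \ref{lem:scalar} this gives $h\circ A_{T_j}=\delta_{ij}\,a_{T_i}h$ for all $j$. Next, if a linear field $v(z)=Cz$ satisfies $h\circ C=c_Hh$ for every $H$, then it is complete on $V^\circ$ and $\nabla v=C-\sum c_HA_H$. For $v=e$ we have $c_H=\alpha_{T_i}^{-1}$, and (1) follows.

If $\alpha_{T_i}=0$, then $C=A_{T_i}$ is a projector and $\nabla v=0$. The orbits $\theta\mapsto\exp(i\theta C)z$ are closed geodesics.
\end{proof}

\subsection{Normal form}

\begin{proposition}\label{prop:nf}
Let $q\in Y$ and $\mN=\mN(q)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\alpha_K>0$ for all $K\in\mN$;
\item[(b)] $\nabla$ is standard, $\mH$ is essential and irreducible, $\alpha_0\neq0$ and $q\in P$.
\end{itemize}
Then $\alpha_K\ne0$ for all $K\in\mN$. There are coordinates $t_L\in\C$, $s_L\in\C^{m_L}$ $(L\in\mN)$ and $w\in\C^d$, centred at $q$, such that $D_L=\{t_L=0\}$ and
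\begin{equation}\label{eq:nf}
\xi_L=\prod_{K\in\mN,\ K\subset L}t_K^{\alpha_K},\qquad \xi_Ls_L,\qquad w
\end{equation}
are flat coordinates. They have the following properties.
\begin{itemize}
\item[(i)] On the intersection of $D_L$ with the divisors of its children, $s_L=0$ if and only if $p_L=p_L(q)$.
\item[(ii)] On the intersection of the divisors of the roots, $w=0$ if and only if $\pi=\pi(q)$.
\item[(iii)] In case (b), $t_0$ is homogeneous of degree $1$ and the other coordinates have degree $0$. So the chart extends to $\varpi^{-1}(W)$ for a polydisc $W\subset P$. The components of $e$ in the flat coordinates \eqref{eq:nf} are these coordinates themselves.
\end{itemize}
\end{proposition}

We call such a chart a \emph{normal chart}.

\begin{proof}
\emph{Integration.} We claim that $\theta_j=dF_j$, where $F_j=\tau^{\lambda_j}f_j$ with $f_j$ holomorphic. In case (b) the field $e=\alpha_0^{-1}\sum z_i\p_{z_i}$ is logarithmic and $\nabla e=\Id$, so we take $F_j=\theta_j(e)$. In case (a) the exponents are non-negative. If some $\lambda_{j,K}>0$, we integrate the closed form $\theta_j$ along the flow of $\tau_K\p_{\tau_K}$, which gives
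\[
f_j=\int_0^1u^{\lambda_{j,K}-1}\,\eta_j(\tau_K\p_{\tau_K})(\dots,u\tau_K,\dots)\,du .
\]
If $\lambda_j=0$, then $\eta_j$ lies in $\ker R_K=\mT_K$ along each $D_K$. It is therefore a closed holomorphic form, and has a primitive.

Consequently $\eta_j=df_j+f_j\sum_K\lambda_{j,K}\,d\tau_K/\tau_K$. Since the $\eta_j$ form a frame,
\begin{equation}\label{eq:span}
\text{the vectors } f_j(q)\,\lambda_j \text{ span } \C^{\mN}.
\end{equation}
In particular $\alpha_K\neq0$ for all $K\in\mN$.

\emph{Exponents.} If $K,K'\in\mN$ are incomparable, then by (W2) and Lemma \ref{lem:res} each member of the frame of Section \ref{sec:arr} is killed by $R_K$ or by $R_{K'}$. These operators commute at $q$, so their product is zero there. If $K\subset L$, then $\ker R_K=\mT_K\subset\ker R_L$ at $q$. It follows that the support of $\lambda_j$ is either empty or of the form $\{K\in\mN:K\subset L\}$. In the second case we say that $F_j$ belongs to the \emph{block} of $L$.

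\emph{Coordinates.} There are only $|\mN|$ blocks. By \eqref{eq:span}, the block of each $L$ contains a function $\xi_L=\tau^{\lambda}f_L$ with $f_L(q)\neq0$. Put $t_L=\tau_L(f_L/f_{L^-})^{1/\alpha_L}$, with denominator $1$ for a root. Then $\xi_L$ is as in \eqref{eq:nf}. After subtracting multiples of $\xi_L$, the other functions of the block have the form $\xi_Ls_{L,j}$ with $s_{L,j}(q)=0$. Let $w$ consist of the functions with zero exponent, normalized to vanish at $q$. The forms $d\xi_L/\xi_L$, $ds_{L,j}$, $dw_i$ are a frame of $\mE$, so $(t,s,w)$ are coordinates.

\emph{Properties.} Let $\Sigma$ be the intersection in (i). Along $\Sigma$, the forms $d\xi_L/\xi_L$ and $ds_{L,j}$ span the joint eigenspace on which $R_L=-\alpha_L$ and $R_K=0$ for all children $K$ of $L$. The form $d\sigma_{L,j}/\sigma_{L,j}$ is a difference $\omega_H-\omega_{H'}$, where $H$ and $H'$ contain $L$ and contain none of its children. By Lemma \ref{lem:res} it lies in this eigenspace. It has no residue along $D_L$, so along $\Sigma$ it is a combination of the $ds_{L,i}$. Similarly, on the intersection in (ii) the $d\ell_i$ are combinations of the $dw_i$.

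Both $(\sigma,\ell)$ and $(s,w)$ consist of $n-|\mN|$ functions with independent differentials, so all these inclusions of spans are equalities. This gives the dimensions of $s_L$ and $w$. It also shows that $s_L$ and $\sigma_L$ have the same level sets on $\Sigma$, where $\sigma_L$ determines $p_L$. This proves (i), and (ii) is the same. In case (b) we have $e(F_j)=\theta_j(e)=F_j$, which gives (iii).
\end{proof}

\section{Metric completion for positive angles}\label{sec:pos}

\subsection{Euler balls}

Let $(M,g)$ be a connected flat Riemannian manifold of dimension at least $2$, with completion $\widehat M$. A \emph{conic neighbourhood} of a point is one that embeds isometrically as an open subset of a metric cone, with the point going to the vertex. Every point of a polyhedral space has one.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{LePe}}]\label{thm:LP}
A complete locally compact length space is polyhedral if every point has a conic neighbourhood.
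\end{theorem}

A metric cone which is a polyhedral space is isometric to its tangent cone at the vertex, so it is a polyhedral cone.

If $\nabla e=\Id$ and $\rho=|e|$, then $e$ is the gradient of $\rho^2/2$. Its flow for time $t$ multiplies $\rho$ and all lengths by $\exp(t)$.

\begin{definition}
An \emph{Euler ball} of radius $\varepsilon\in(0,\infty]$ is a connected open set $U\subset M$ with a vector field $e$ such that $\nabla e=\Id$, $\rho=|e|<\varepsilon$, and:
\begin{itemize}
\item[(E1)] $\{\rho\le\delta\}$ is closed in $M$ for every $\delta<\varepsilon$;
\item[(E2)] integral curves of $e$ continue in $U$ for all negative times, and for positive times as long as $\rho<\varepsilon$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ball}
An Euler ball has a \emph{centre} $p\in\widehat M$, for which $U=M\cap B(p,\varepsilon)$ and $\rho=d(p,\cdot)$. The ball $B(p,\varepsilon/2)$ is a conic neighbourhood of $p$. Conversely, if $p\in\widehat M$ has a conic neighbourhood, then near $p$ there is a field $e$ on $M$ with $\nabla e=\Id$ and $|e|=d(p,\cdot)$.
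\end{lemma}

\begin{proof}
The zeros of $e$ are isolated. By (E2), the flow identifies their complement in $U$ with $(0,\varepsilon)\times\Sigma$, where $\Sigma$ is connected and $g=d\rho^2+\rho^2g_\Sigma$. As $\rho\to0$ all rays converge to one point $p$, and $d(p,\cdot)\le\rho$. By (E1), the extension of $\rho$ by the constant $\varepsilon$ is $1$-Lipschitz on $M$. Hence $\rho=d(p,\cdot)$ and $U=M\cap B(p,\varepsilon)$.

Two points with $\rho<\varepsilon/2$ are at distance less than $\varepsilon$, while a path between them that leaves $U$ is longer than $\varepsilon$. So their distance is the same as in the cone over $\Sigma$. Passing to completions gives the conic neighbourhood.

Along a unit speed geodesic of a metric cone, the squared distance to the vertex is a monic quadratic polynomial. Thus, in the converse statement, $d(p,\cdot)^2/2$ differs from $|z|^2/2$ by an affine function in Euclidean charts. We take $e$ to be its gradient.
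\end{proof}

\subsection{Positivity in higher codimension}

By a \emph{resolution} of a ball $B\subset X$ we mean a proper modification $\pi:Y\to B$, with $Y$ smooth, which is an isomorphism away from the singular points of $D$ and for which $E=\pi^{-1}(D)$ has simple normal crossings. The wonderful model is an example.

\begin{lemma}\label{lem:mass}
Suppose that $g$ has positive angles. Near a smooth point of $D$ there are coordinates $(t,w)$ such that $D=\{t=0\}$ and $(t^\alpha,w)$ are flat, with $\alpha>0$. The K\"ahler form extends by zero to a closed positive current $\omega$ on $X$. On any resolution, parallel $1$-forms are locally square integrable with respect to a smooth metric.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{prop:nf}(a) for one hyperplane, and is clear if the residue vanishes. The squared norm of these flat coordinates is a continuous plurisubharmonic potential. So the extension by zero is closed and positive away from the singular set of $D$, which has codimension at least $2$.

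Harvey's theorem \cite{Har} states that a closed positive current of bidimension $(m,m)$ extends, as a closed positive current, across a closed set of zero $(2m-1)$-dimensional Hausdorff measure. With $m=n-1$ it gives $\omega$, which has no mass in codimension $2$.

Locally $\omega=\frac i2\p\bar\p\varphi$ with $\varphi$ plurisubharmonic. Then $\varphi\circ\pi$ is plurisubharmonic too, so the K\"ahler form has locally finite mass on $Y$. It dominates a positive multiple of $i\theta\wedge\bar\theta$ for every parallel form $\theta$.
\end{proof}

\begin{proposition}\label{prop:pos}
In Setting \ref{set}, if $\alpha_H>0$ for all $H\in\mH$, then $\alpha_K>0$ for all $K\in\mG$.
\end{proposition}

\begin{proof}
At a generic point of $D_K$, one of the forms $\eta_j$ in \eqref{eq:frame} has non-zero residue. Then $|\theta_j|\geq c|\tau_K|^{\lambda_{j,K}-1}$ in a smooth metric. Lemma \ref{lem:mass} forces $\lambda_{j,K}>0$, and $\lambda_{j,K}\in\{0,\alpha_K\}$.
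\end{proof}

\subsection{Local dilation fields}

\begin{lemma}\label{lem:conic}
Suppose that $g$ has positive angles, and that each $x\in X$ has a neighbourhood with a resolution of the following kind. Near every point $q$ of $Q=\pi^{-1}(x)$ there are coordinates $y$ centred at $q$ and adapted to $E$, and flat coordinates $F_j=y^{\lambda_j}f_j$ with $f_j$ holomorphic and $\lambda_j\geq0$ supported on the components of $E$, whose common zero set is $Q$. Then $g$ is conic on $X$.
\end{lemma}

\begin{proof}
The field $e_q=\sum F_j\,\p/\p F_j$ is single-valued and $\nabla e_q=\Id$. Its norm extends continuously across $E$, with zero set $Q$. Near a point of $Q$ lying in two charts, $e_q-e_{q'}$ is parallel and its norm tends to zero, so it vanishes. Since $Q$ is compact, these fields glue to a field $e$ over a small ball $B$ around $x$. We may assume that $\pi^{-1}(\bar B)$ is covered by coordinate polydiscs on which $e=e_q$.

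We claim that $e$ extends holomorphically to $B$ and is tangent to $D$. Near a smooth point of $D$ take flat coordinates $(\xi,w)=(t^\alpha,w)$ as in Lemma \ref{lem:mass}. Then
\[
e=(\xi+c)\,\p_\xi+\sum(w_i+c_i)\,\p_{w_i}
\]
for some constants. The point lies on a coordinate hyperplane of one of the polydiscs, and there $\xi+c=d\xi(e)$ is a linear combination of the $F_j$. This combination equals $c$ on an open subset of the hyperplane. By analytic continuation it equals $c$ along a path in the hyperplane tending to $q$, where all $F_j$ tend to zero. Hence $c=0$, and $e=\alpha^{-1}t\p_t+\sum(w_i+c_i)\p_{w_i}$. The claim follows by Hartogs' theorem.

Take $\varepsilon$ smaller than the minimum of $\rho=|e|$ over $\pi^{-1}(\p B)$. Let $U_x$ be the complement of $E$ in the component of $\{\rho<\varepsilon\}$ that contains the connected set $Q$. For $\delta<\varepsilon$ the set $\{\rho\le\delta\}$ is compact in $Y$, and the flow of $e$ preserves $D$. Thus $U_x$ is an Euler ball. Let $p(x)$ be its centre. The sets $\{\rho<\delta\}$ form a basis of neighbourhoods of $Q$, so a sequence in $X^\circ$ converges to $x$ if and only if it converges to $p(x)$.

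By a diagonal argument, $x\mapsto p(x)$ is a homeomorphism onto its image. A point of the completion close to $p(x)$ is the limit of a sequence with $\rho\leq\delta$. A subsequence converges to some $x'\in X$, so that point is $p(x')$. Hence the image is open.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mfd}}

\emph{Item (2).} Use the wonderful model. By Proposition \ref{prop:pos} there is a normal chart at each $q\in Q=\pi^{-1}(x)$. The functions \eqref{eq:nf} vanish together exactly where $w=0$ and $t_K=0$ for all roots $K$. By Proposition \ref{prop:nf}(ii) this set is $Q$, so Lemma \ref{lem:conic} applies.

\emph{Item (1).} Suppose that $g$ is conic on $X$. By Lemma \ref{lem:ball}, $d(x,\cdot)^2$ is a K\"ahler potential on $X^\circ$ near $x$. It is continuous, so it is plurisubharmonic across $D$ and is a potential of $\omega$. It vanishes only at $x$, so by the minimum principle it is not harmonic along a non-constant disc through $x$. Any other potential differs from it by a pluriharmonic function.

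Conversely, let $\varphi$ be a potential near $x$ with the stated properties. Take any resolution, and adapted coordinates $y$ centred at $q\in Q$. The local holonomy is abelian and unitary. So there is an orthonormal parallel coframe whose members have Laurent expansions
\[
\theta=\sum_{m\in\Z^n}y^{m+\lambda}\sum_ic_{m,i}\frac{dy_i}{y_i},\qquad\lambda\in[0,1)^n .
\]
By Lemma \ref{lem:mass}, $c_{m,i}\neq0$ implies $m_i+\lambda_i>0$. Since $d\theta=0$, the vector $c_m$ is a multiple of $m+\lambda$. Hence only non-zero exponents $m+\lambda\geq0$ occur. Termwise integration gives flat coordinates $F_j=y^{\lambda_j}f_j$, with $f_j$ holomorphic, which vanish at $q$.

The function $\sum|F_j|^2-\varphi\circ\pi$ is bounded and pluriharmonic off $E$, so it extends to a pluriharmonic function $u$. Plurisubharmonic functions that agree almost everywhere are equal, so $\sum|F_j|^2=u+\varphi\circ\pi$ everywhere. On $Q$ the last term is constant, so $u|_Q$ has a minimum at $q$ and is constant near $q$. Thus the analytic set $Z=\{F=0\}$ contains $Q$ near $q$. If its germ were larger, it would contain a disc through $q$ not lying in $Q$. Along this disc $\varphi\circ\pi=-u$ would be harmonic, contrary to the hypothesis. So $Z=Q$ near $q$, and Lemma \ref{lem:conic} applies. \qed

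\subsection{Proof of Theorem \ref{thm:pos}}

Proposition \ref{prop:pos} gives (i) $\Rightarrow$ (ii).

Assume (ii). By Theorem \ref{thm:mfd}(2), $V$ embeds as an open subset of the completion, and all its points have conic neighbourhoods. The field $e$ of Lemma \ref{lem:euler} makes $V^\circ$ an Euler ball of infinite radius, so the completion is a metric cone. The eigenvalues of $e$ are positive, so its backward flow contracts $V$ to $0$, and $0$ is the vertex. The image of $V$ is open, contains the vertex and is invariant under dilations. It is therefore the whole cone, and Theorem \ref{thm:LP} gives (iii).

Finally, suppose that $\alpha_H\leq0$, and let $x\in H^\circ$. The exponents in \eqref{eq:frame} are non-positive, so near $x$ the metric $g$ dominates a multiple of $|dh/h|^2+|dz|^2$. A short path starting close to $x$ stays in this neighbourhood and changes $\log|h|$ by a bounded amount. Hence no sequence in $V^\circ$ tending to $x$ is Cauchy, and (iii) fails. \qed

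\section{Metric completion for angles of arbitrary sign}\label{sec:all}

In this section $\nabla$ and $g$ are as in Theorem \ref{thm:all}.

\subsection{Reduction to irreducible arrangements}

\begin{lemma}\label{lem:product}
Suppose that all $\alpha_{T_i}\neq0$. Then $(V^\circ,\nabla)$ is affinely isomorphic to $T\times\prod_i(V/T_i)^\circ$. Here $V/T_i$ carries a flat torsion free unitary standard connection, with poles at the essential irreducible arrangement $\mH_{T_i}/T_i$ and with the same weights as $\nabla$. Moreover, $\alpha_L\ne0$ for all $L\in\mG$.
\end{lemma}

\begin{proof}
The matrices $A_H$ kill $T$, so $\nabla$ descends to $V/T=\prod V/T_i$. By \eqref{eq:cross} the quotient is a product of standard connections. Their holonomies are quotients of that of $\nabla$, hence unitary. The traces of the residues are unchanged. They are non-zero: if $\alpha_H=1$, Lemma \ref{lem:mass} applied near a point of $H^\circ$ gives holomorphic flat coordinates, so $A_H=0$.

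Constant fields in $T$ are parallel. Let $\mathrm{pr}$ be the $g$-orthogonal projection onto them. Since $\nabla e=\Id$, the map $z\mapsto(\mathrm{pr}\,e(z),\,z\bmod T)$ is affine. It commutes with translations by $T$, so it is an isomorphism. The last claim follows from Proposition \ref{prop:nf}(b) applied to each factor.
\end{proof}

The metric $g$ need not be a product, but this does not matter. Call a flat manifold $M$ \emph{tame} if its bounded subsets are totally bounded and every point of $\widehat M$ is the centre of an Euler ball. By Lemma \ref{lem:ball} and Theorem \ref{thm:LP}, the completion of a tame manifold is polyhedral.

\begin{lemma}\label{lem:tame}
Tameness passes to products, and does not depend on the choice of parallel metric.
\end{lemma}

\begin{proof}
Two parallel metrics are uniformly equivalent, so they have the same completion and the same totally bounded sets. If $(U,e)$ is an Euler ball for one, a small sublevel set of the other norm of $e$ is an Euler ball for the other. It is connected because paths can be shrunk by the flow. For products, use a small sublevel set of $|e_1+e_2|$ in $U_1\times U_2$.
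\end{proof}

From now on until Section \ref{sec:end}, $\mH$ is essential and irreducible and $\alpha_0\neq0$. Finitely many normal charts cover $P$. In each of them, $r=|e|$ is comparable to $\sum_L|\xi_L|$, and
\begin{equation}\label{eq:ratio}
|t_L|^{\alpha_L}=|\xi_L/\xi_{L^-}|\qquad(L\neq0).
\end{equation}

\subsection{Necessity of the rationality condition}

\begin{proposition}\label{prop:nec}
If the rationality condition fails, there is a point $p$ of the completion near which no vector field $e'$ on $V^\circ$ satisfies $\nabla e'=\Id$ and $|e'|\leq C\,d(p,\cdot)$.
\end{proposition}

\begin{proof}
Let $K\subset L$, with $\alpha_L<0$ and $\alpha_K/\alpha_L$ irrational. Take a normal chart with $\mN=\{0,K,L\}$, where possibly $K=0$. Consider the path $\gamma(u)$, for small $u>0$, on which
\[
s=0,\qquad t_J>0\ \ (J\in\mN),\qquad \xi_0=u,\qquad\xi_L=1,
\]
and on which $t_K$ is a small constant if $K\ne0$. By \eqref{eq:ratio}, $t_L\to0$ as $u\to0$, so the path stays in the chart. It has finite length, and converges to a point $p$.

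Suppose that $e'$ exists on $V^\circ\cap B(p,\delta)$. Then $e-e'$ is a single-valued parallel field. Letting $u\to0$ along $\gamma$, we see that it equals $\p/\p\xi_L$.

For $m\in\Z^{\mN}$, consider the loop based at $\gamma(u)$ which rotates each $t_J$ through the angle $2\pi m_J$. Put $\mu=\sum m_J\alpha_J$. The loop has length $O(|\mu|+u|m|)$, and it multiplies $\xi_L$ by $\exp(2\pi i\mu)$. By irrationality we can choose $m$ with $\mu\neq0$ arbitrarily small. For small $u$ the loop then lies in $B(p,\delta)$, and its holonomy moves $\p/\p\xi_L$. This is a contradiction.
\end{proof}

\subsection{Sufficiency of the rationality condition}

\begin{proposition}\label{prop:suf}
If the rationality condition holds, then $V^\circ$ is tame.
\end{proposition}

We first check total boundedness. In a normal chart, use the parameters $|\xi_L|$, $\arg t_L\in[0,2\pi]$ and $s_L$. By \eqref{eq:ratio}, an upper bound on $|t_L|$ is a linear inequality in the $|\xi_L|$. So the conditions $|\xi_L|\le R$ cut out a bounded convex set of parameters, on which the flat coordinates are Lipschitz. Hence each set $\{r\le R\}$ is totally bounded.

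The vertex is the centre of the Euler ball $(V^\circ,e)$. Let $p$ be any other point of the completion. We construct an Euler ball centred at $p$ in three steps.

\subsubsection*{Step 1: The collapsed submanifold}

Take $z_k\in V^\circ$ converging to $p$. After passing to a subsequence, $\varpi(z_k)\to q\in P$, and in a normal chart at $q$ each $|\xi_L(z_k)|$ has a finite limit. Let $S\subset\mN(q)$ be the set of $L$ for which the limit is positive. It is non-empty because $r(p)>0$. For $L\neq0$ we have $t_L(z_k)\to0$, so \eqref{eq:ratio} gives
\begin{equation}\label{eq:signs}
\alpha_L<0\ \text{ for } L\in S\setminus\{0\},\qquad \alpha_K>0\ \text{ for every child $K$ of a member of } S .
\end{equation}
In particular no member of $S$ is a child of another. Let $\mN'$ consist of $0$, the members of $S$ and their children. Define
\[
Q=\Big\{q'\in\bigcap_{K\in\mN'}D_K\ :\ p_L(q')=p_L(q)\ \text{ for all } L\in S\Big\}\subset P .
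\]
By (W2), each $L\in S$ has the same children at all points of $Q$. By Proposition \ref{prop:nf}(i), in a normal chart centred at any point of $Q$ we have
\begin{equation}\label{eq:Q}
Q=\{t_K=0\ \ (K\in\mN'),\quad s_L=0\ \ (L\in S)\}.
\end{equation}
So $Q$ is a smooth projective variety, and its points with $\mN(q')=\mN'$ are dense. By (W4) these points form a product of projective arrangement complements. Thus $Q$ is rational, and hence simply connected.

\subsubsection*{Step 2: Gluing parallel fields along $Q$}

By \eqref{eq:signs} and the rationality condition, $\alpha_K/\alpha_0$ is rational whenever $K\in\mG$ is contained in a member of $S$. Choose $\kappa\in\Q\alpha_0$ with $0<|\kappa|\leq1$ such that all these $\alpha_K/\kappa$ are integers.

Cover $Q$ by finitely many polydiscs $W_i'\Subset W_i$, where the $W_i$ are bases of normal charts centred on $Q$, and $W_1$ is the chart at $q$. Fix $L\in S$. In the $i$-th chart define
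\[
\Phi_L^i=\prod_{K\subset L}t_K^{\alpha_K/\kappa},\qquad
X^i_L=\alpha_L^{-1}t_L\p_{t_L}-\sum_{K^-=L}\alpha_K^{-1}t_K\p_{t_K}-\sum_a s_{L,a}\p_{s_{L,a}} .
\]
The function $\Phi^i_L$ is single-valued. In the flat coordinates, $X^i_L=\xi_L\,\p/\p\xi_L$. Therefore every branch of $(\Phi^i_L)^{-\kappa}X^i_L$ is parallel.

On overlaps, $\Phi_L^i$ and $\Phi_L^j$ have the same divisor and the same degree of homogeneity. So $u=\Phi^i_L/\Phi^j_L$ is a nowhere zero holomorphic function on $W_i\cap W_j$. The restriction of $t_K\p_{t_K}$ to $D_K$, as a section of $\mE^*$, does not depend on the coordinates. By \eqref{eq:Q}, $X^i_L$ and $X^j_L$ therefore restrict to the same nowhere zero section of $\mE^*$ along $Q$.

\begin{lemma}\label{lem:glue}
Near any $q'\in Q\cap W_i\cap W_j$ we have $X^i_L=(u/u(q'))^{\kappa}X^j_L$. In particular, $u$ is locally constant on $Q$.
\end{lemma}

\begin{proof}
The logarithmic field $Z=(u/u(q'))^{-\kappa}X^i_L-X^j_L$ vanishes at $q'$ as a section of $\mE^*$. In the $j$-th chart, $\xi_L^{-1}Z$ is parallel. For $J$ in the forest of this chart, let $X_{J,a}$ be $\xi_J$ times the flat coordinate fields of the block of $J$. These are $\xi_J\,\p/\p\xi_J$ and the fields $\p_{s_{J,a}}$, and together they form a frame of $\mE^*$. Hence
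\[
Z=\sum_{J,a}c_{J,a}\,\frac{\xi_L}{\xi_J}\,X_{J,a}
\]
with constant coefficients $c_{J,a}$.

If $J\not\supset L$, then $L\neq0$ and the monomial $\xi_L/\xi_J$ contains $t_L^{\alpha_L}$. If $J\supsetneq L$, it contains $t_K^{-\alpha_K}$ for a child $K$ of $L$. In both cases it is unbounded near $q'$, by \eqref{eq:signs}. So only $J=L$ contributes, and $Z(q')=0$ gives $Z=0$. Restricting to $Q$ gives the last claim.
\end{proof}

The functions $u$ thus define a class in $H^1(Q,\C^*)$, and this group is trivial. After multiplying the $\Phi^i_L$ by constants, we may assume that $\Phi^i_L/\Phi^j_L=1$ on $Q$. Passing to a subsequence and multiplying by a common constant, we may also assume that $\Phi^1_L(z_k)\to1$. By compactness, $Q$ has an open neighbourhood $O\subset\bigcup W_i'$ such that, over $O\cap\overline{W_i'}\cap\overline{W_j'}$ and for all $L\in S$,
\begin{equation}\label{eq:glue}
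|\Phi^i_L/\Phi^j_L-1|<1/10,\qquad X^i_L=(\Phi^i_L/\Phi^j_L)^\kappa X^j_L .
\end{equation}
Here and below, powers are principal branches.

\subsubsection*{Step 3: The local dilation field}

Let $U_i$ be the set of $z\in V^\circ$ with $\varpi(z)\in O\cap W_i'$ and $|\Phi^i_L(z)-1|<1/2$ for all $L\in S$. On $U_i$ put
\[
e_p=e-\sum_{L\in S}(\Phi^i_L)^{-\kappa}X^i_L .
\]
By \eqref{eq:glue} this defines a field on $\bigcup U_i$, and $\nabla e_p=\Id$. Its flat components are $(1-(\Phi_L^i)^{-\kappa})\xi_L$ for $L\in S$, the $\xi_J$ for $J\notin S$, and all the $\xi_Js_J$. For $L\in S$, $|\xi_L|$ is bounded above and below on $U_i$. Therefore $\rho=|e_p|$ satisfies
\begin{equation}\label{eq:rho}
\rho\ \asymp\ \sum_{L\in S}\big(|\Phi^i_L-1|+|s_L|\big)+\sum_{J\notin S}|\xi_J|\qquad\text{on }U_i .
\end{equation}

Each $K\in\mN'\setminus\{0\}$ has the property that exactly one of $K$ and $K^-$ belongs to $S$. By \eqref{eq:ratio}, \eqref{eq:signs} and \eqref{eq:rho}, $t_K$ is small when $\rho$ is small, and so are the $s_L$ with $L\in S$. By \eqref{eq:Q}, $\varpi(z)$ is then close to $Q$. So there is $\varepsilon>0$ such that, for $z\in U_i$ with $\rho(z)<\varepsilon$, the point $\varpi(z)$ lies in a fixed compact subset of $O$ and $|\Phi^i_L(z)-1|\le1/4$.

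Let $z\in V^\circ$ be a limit of points of $U_i$ with $\rho\le\delta<\varepsilon$. Then $\varpi(z)\in O\cap\overline{W_i'}\cap W_j'$ for some $j$, and \eqref{eq:glue} gives $|\Phi^j_L(z)-1|<1/2$. Hence $z\in U_j$, which proves (E1).

The metric $\sum_H|\omega_H|^2$ on $V^\circ$ is complete, because $\mH$ is essential. The fields $e$ and $X^i_L$ are logarithmic and invariant under scalars, so $e_p$ is bounded in this metric. An integral curve of $e_p$ therefore has a limit in $V^\circ$ in finite time. Together with (E1), this proves (E2).

Each component of $\{\rho<\varepsilon\}$ is thus an Euler ball. By Lemma \ref{lem:ball}, the centres of distinct components are at distance at least $\varepsilon$. For large $k$ we have $z_k\in U_1$, and $\rho(z_k)\to0$ by \eqref{eq:rho}. Since $z_k\to p$, one of the centres is $p$. This proves Proposition \ref{prop:suf}. \qed

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:end}

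Let $\mH$ be arbitrary. If the non-vanishing condition fails, then some $\alpha_{T_i}=0$ by Lemma \ref{lem:product}, and $V^\circ$ contains a closed geodesic by Lemma \ref{lem:euler}. In a metric cone the squared distance to the vertex is strictly convex along geodesics, so the completion is not a metric cone.

Suppose that the non-vanishing condition holds. By Lemmas \ref{lem:euler} and \ref{lem:ball} the completion is a metric cone. Nested members of $\mG$ belong to the same factor of Lemma \ref{lem:product}, so the rationality condition holds if and only if it holds for each factor. If it holds, then $V^\circ$ is tame by Proposition \ref{prop:suf} and Lemma \ref{lem:tame}, and the completion is a polyhedral cone.

If it fails for a factor $M_1$, write $V^\circ=M_1\times M'$ affinely. Take $p\in\widehat{M_1}$ as in Proposition \ref{prop:nec}, and any $z'\in M'$. If $(p,z')$ had a conic neighbourhood, Lemma \ref{lem:ball} would give a dilation field near it. The $M_1$-component of this field along $M_1\times\{z'\}$ would contradict Proposition \ref{prop:nec}. So the completion is not polyhedral. \qed

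\appendix
\section{Logarithmic connections}\label{app}

The following lemma needs no non-resonance condition. Its proof is the classical averaging argument for linearizing compact group actions.

\begin{lemma}\label{lem:gauge}
Let $\nabla$ be a flat connection with unitary holonomy on a holomorphic vector bundle over a polydisc, with logarithmic poles along $\{y_1\cdots y_k=0\}$. Near the origin there is a holomorphic frame $\eta_j$, and there are $\lambda_j\in\R^k$, such that the sections $y^{\lambda_j}\eta_j$ are parallel.
\end{lemma}

\begin{proof}
The operators $\nabla_{y_i\p_{y_i}}$, for $1\le i\le n$, are holomorphic and commute. They lift the action of $\R^n$ by rotations of the coordinates to an action by holomorphic bundle maps.

Off the divisor, the generators of $2\pi\Z^n$ act by holonomy. Each of them is therefore annihilated by a polynomial with simple roots on the unit circle, and by continuity this holds on the whole polydisc. So the bundle is a holomorphic direct sum of joint eigenbundles. On each summand, twisting by a unitary character of $\R^n$ gives an action of the compact torus $\R^n/2\pi\Z^n$.

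Choose a basis of weight vectors in the fibre over the origin. Extend each to a holomorphic section, and project this section onto its weight space by averaging over the torus. We obtain a frame near the origin with $\nabla_{y_i\p_{y_i}}\eta_j=-\lambda_{j,i}\,\eta_j$ and $\lambda_{j,i}\in\R$. For $i>k$ the left-hand side vanishes at the origin, so $\lambda_{j,i}=0$.
\end{proof}

\end{document}
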